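\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ass}[teo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Es}{\mathscr E}
\newcommand{\Is}{\mathscr I_p}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Explicit reciprocity laws for diagonal classes: arbitrary reduction at $p$}
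\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $p$-adic explicit reciprocity law for the balanced diagonal class of a triple $(f,g,h)$ at every prime $p$, with $f$ of any finite slope and $g,h$ of any type at $p$. The only hypothesis is that the local root number at $p$ is $+1$, and an example of level $37$ shows that it cannot be dropped. When $f$ is supercuspidal at $p$, we compute the Bloch--Kato logarithm on the supersingular locus instead.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Main results}
Let $p$ be any prime, $p=2$ included. Fix $t\geq1$ and an integer $M\geq5$ prime to $p$; forms of smaller level are regarded as forms of level $Mp^t$. Let $f,g,h$ be cusp forms of level $\Gamma_1(Mp^t)$ and weights $k,l,m$.

\begin{ass}\label{ass}
Throughout the paper:
\begin{itemize}
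\item[(i)] $f,g,h$ are eigenforms for the diamond operators and for the Hecke operators prime to $Mp$, and the product of their characters is trivial;
\item[(ii)] each of $k,l,m$ is at least $2$ and is smaller than the sum of the other two.
\end{itemize}
\end{ass}

Put $j=(l+m-k)/2-1\geq0$. For an eigenform $\xi$, let $\pi_\xi$ be the component at $p$ of its unitary automorphic representation. Let $D(\xi)$ be the $\xi$-isotypic part of parabolic de Rham cohomology, and $\omega_\xi\in D(\xi)$ the class of $\xi$. The diagonal class $\kappa$ of \cite{DR14,BSV22} always has a Bloch--Kato logarithm at $p$ (Proposition \ref{reg}). We want to compute
\[
\Is(\eta,g,h):=\log_{\mathrm{BK}}(\kappa)(\eta\otimes\omega_g\otimes\omega_h),\qquad \eta\in D(f).
\]

Suppose first that $f$ has finite slope, in the following sense. There is an eigenform $\breve f$, whose eigenvalues away from $Mp$ are the complex conjugates of those of $f$, such that $U_p\breve f=\alpha\breve f$ with $\alpha\neq0$. If $\pi_f$ is not supercuspidal, this can be arranged by twisting $f$ and $g$ by inverse characters.

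Let $M_k^\dagger$ be the space of overconvergent forms of weight $k$ and let $d=q\frac d{dq}$. The quotient $M_k^\dagger/d^{k-1}M_{2-k}^\dagger$ is the de Rham cohomology of the component $A$ of the ordinary locus at the cusp $\infty$. An \emph{$\breve f$-functional} is a linear form $\ell$ on this quotient on which $U_p$ and the operators in (i) act with the eigenvalues of $\breve f$. It defines a Frobenius eigenvector $\eta_\ell\in D(f)$, killed by monodromy, through
\[
\langle\eta_\ell,x\rangle=\ell(x|_A).
\]
For ordinary $\breve f$ of tame conductor $M_1$, the basic example is $\ell=a_1\circ e_{\breve f}\circ\mathrm{Tr}_{Mp^t/M_1p^t}$. Then $\eta_\ell$ is the class $\eta_f^{\varphi=a_p}$ of \cite{Mar24}.

\begin{defi}
The triple is \emph{exceptional} if $\pi_{\breve f}\cong\St\otimes\mu$ for a character $\mu$, the representation $\pi_g$ is in the discrete series, and $\pi_h\cong\pi_g^\vee\otimes\mu$.
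\end{defi}

For $f$ of finite slope, this says exactly that the local root number of the triple at $p$ is $-1$ \cite{Pra90}. Write $g^{[p]}$ for the $p$-depletion of $g$, and $\pr$ for the overconvergent projection of a nearly overconvergent form.

\begin{teo}\label{A}
Let $f$ have finite slope and let $\ell$ be an $\breve f$-functional. Let $g,h$ be eigenvectors of $U_p$, with eigenvalues $a_p(g),a_p(h)$ which may be zero. If the triple is not exceptional, then
\begin{equation}\label{law}
\Big(1-\frac{a_p(g)a_p(h)}{p^{j+1}\alpha}\Big)\,\Is(\eta_\ell,g,h)=j!\cdot\ell\big(\pr(d^{-j-1}g^{[p]}\times h)\big).
\end{equation}
\end{teo}

One might hope for \eqref{law} with no hypothesis at all. That statement is false.

\begin{teo}\label{B}
Let $p\equiv1\pmod{12}$. Let $f,g,h\in S_2(\Gamma_0(p))$ be attached to elliptic curves and satisfy $a_p(f)a_p(g)a_p(h)=1$. Then $\Is(\eta,g,h)=0$ for all $\eta\in D(f)$, whereas
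\[
a_1\big(e_f(d^{-1}g^{[p]}\times h)\big)=\frac{p-1}{2p}\,(\LL_g-\LL_h)\,\frac{\sum_xc_f(x)c_g(x)c_h(x)}{\sum_xc_f(x)^2}.
\]
Here $\LL_\xi$ is the $\LL$-invariant, $x$ runs over the supersingular points, and $c_\xi(x)$ is the residue of $\omega_\xi$ on the annulus over $x$. For $p=37$, $f=g=37a$ and $h=37b$, this number is not zero.
\end{teo}

If $\pi_f$ is supercuspidal, every $\eta\in D(f)$ vanishes on the ordinary locus, and the right side of \eqref{law} has no meaning. The formula moves to the supersingular components $v$ of a semistable model.

\begin{teo}\label{C}
Let $\pi_f$ be supercuspidal and let $g,h$ be arbitrary. For every $\eta\in D(f)$,
\[
\Is(\eta,g,h)=\sum_{v\ \mathrm{supersingular}}\big\langle\eta,\ \{\omega_g|\omega_h\}_v+G(b_v)\star\omega_h-\omega_g\star H(b_v)\big\rangle_v.
\]
\end{teo}

Here $G,H$ are Coleman primitives of $\omega_g,\omega_h$, the point $b_v$ is a base point, and $\star$ is the Clebsch--Gordan product. The class $\{\omega_g|\omega_h\}_v$ is given by a finite formula in terms of a lift of Frobenius, and $\langle\,,\rangle_v$ is a sum of residues. The definitions are in Section \ref{defs}. Permuting the forms, Theorem \ref{C} gives the whole logarithm when all three are supercuspidal.

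\subsection{Comparison with the existing literature and proof strategy}
For level prime to $p$, the reciprocity law is due to Darmon--Rotger \cite{DR14} and Bertolini--Seveso--Venerucci \cite{BSV20}, and to Huang \cite{Hua24} in the finite slope case. Ordinary forms of weight two and level divisible by $p$ are treated in \cite{DR17}.

The closest result is that of Marannino \cite[Theorems 1.2 and 5.2]{Mar24}. It gives \eqref{law} when $p$ is odd, $f$ is ordinary, $g$ and $h$ are $p$-depleted, and the triple is ``convenient''. Convenience includes potential crystallinity, so it excludes a Steinberg twist in each of the three places. In weights other than $(2,2,2)$, the proof there is completed through the syntomic formalism of \cite{ABSV25}. Theorem \ref{A} removes the first three hypotheses and replaces convenience by the root number condition. Theorem \ref{B} shows that convenience could not simply have been deleted. We know of no earlier formula for a triple of supercuspidal forms.

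We realise $\kappa$ as an extension in the relative cohomology of a product of two curves. This description is due to Huang--Kazi--Marannino \cite{HKM26}, who were inspired by work of Sangiovanni Vincentelli and Skinner and used it to reprove the known regulator formula. We then restrict the extension to affinoids of good reduction. This uses Hyodo--Kato cohomology of dagger varieties, but only with trivial coefficients, so no semistable model of a Kuga--Sato variety is needed.

The key point is that monodromy vanishes on such an affinoid. Purity then confines the error in \eqref{law} to a single Frobenius weight, where it can be analysed through the local Langlands correspondence. The proof of Theorem \ref{B} uses Besser's double index \cite{Bes00}. The primitives in Theorem \ref{C} follow an idea of Vologodsky \cite{Vol03}.

\subsection{What is not covered}
As in \cite{Mar24}, we treat classes $\eta$ killed by monodromy. This is a restriction only when $\pi_f$ is a Steinberg twist. Moreover, if $\pi_{\breve f}=\St\otimes\mu$ and $\pi_h\cong\pi_g^\vee\otimes\mu$ is a principal series, both sides of \eqref{law} are zero (Proposition \ref{ps}). We do not give an improved formula in that case.

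\subsection*{Notation and conventions}
We fix $\bar\Q_p\cong\mathbb C$, and de Rham cohomology has coefficients in $\bar\Q_p$. Generators of Tate twists are omitted. The operator $V_p$ sends $q$ to $q^p$. The sign of $\kappa$ is fixed by Proposition \ref{reg}; it differs from that of \cite{Mar24} by a sign depending only on the weights and on conventions.

\section{Balanced diagonal classes as extensions}

\subsection{Cohomology of modular curves}
Let $Y/\Q$ classify elliptic curves with an embedding of $\mu_{Mp^t}$. Let $X$ be its compactification and $\Es\to Y$ the universal curve. The cusp $\infty$ is rational. This model becomes isomorphic to the other model of $Y_1(Mp^t)$ over a cyclotomic field, so the choice does not affect logarithms.

Let $\Hs_r$ be the $r$-th symmetric power of the relative $H^1$ of $\Es$, in the \'etale or de Rham realisation. Its pairing is normalised by $(y^r,z^r)=(y,z)^r$. On the Tate curve,
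\[
\nabla\omega_\can=\eta_\can\,dq/q,\qquad\nabla\eta_\can=0,\qquad(\omega_\can,\eta_\can)=1.
\]
Put $(r_1,r_2,r_3)=(k-2,l-2,m-2)$ and define
\begin{equation}\label{star}
\star:\Hs_{r_2}\otimes\Hs_{r_3}\to\Hs_{r_1}(-j),\qquad y^{r_2}\star z^{r_3}=(y,z)^j\,y^{r_2-j}z^{r_3-j}.
\end{equation}
The trilinear form $(x,y\star z)$ is, up to sign, the invariant $\mathtt{Det}_{\mathbf r}$ of \cite[\S2.4]{Mar24}.

Let $V_i$ be the parabolic part of $H^1(Y_{\bar\Q},\Hs_{r_i})$ and $D_i$ its de Rham realisation. It is a direct summand of both $H^1_c$ and $H^1$, with Eisenstein complement. The diagonal class
\[
\kappa\in H^1\big(\Q,V_1\otimes V_2\otimes V_3(k+j)\big)=\mathrm{Ext}^1_{G_\Q}\big(V_2\otimes V_3,V_1(-j)\big)
\]
is obtained from $\mathtt{Det}_{\mathbf r}$ by the Gysin map of $Y\to Y^3$, the Hochschild--Serre map, and projection to the parabolic part.

\subsection{Relative cohomology}
Let $Z$ be an affine open, or a dagger affinoid subdomain, of $Y$. When the coefficients are trivial we allow $Z\subset Y\cup\{\infty\}$. For a finite set $S\subset Z$, the groups $H^*(Z,S;\Hs_r)$ are computed by the complex
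\[
C(Z,S;\Hs_r):\quad\Hs_r(Z)\xrightarrow{\ \partial\ }(\Hs_r\otimes\Omega^1)(Z)\oplus\bigoplus_{x\in S}\Hs_{r,x},\qquad\partial F=(\nabla F,F|_S).
\]
Take $(Z_2,S_2)$ and $(Z_3,S_3)$ with $H^0(Z_i,S_i;\Hs_{r_i})=0$, and take $Z_1\subset Z_2\cap Z_3\cap Y$. Consider $H^2$ of the mapping fibre of the product
\[
C(Z_2,S_2;\Hs_{r_2})\otimes C(Z_3,S_3;\Hs_{r_3})\to C(Z_1,\emptyset;\Hs_{r_2}\otimes\Hs_{r_3}).
\]
Pushing it out along $\star$ gives an extension
\begin{equation}\label{ext}
0\to H^1(Z_1,\Hs_{r_1})(-j)\to\MM\to H^1(Z_2,S_2;\Hs_{r_2})\otimes H^1(Z_3,S_3;\Hs_{r_3})\to0.
\end{equation}
Two $1$-cochains $c=(\sigma,*)$ and $c'=(\tau,*)$ define an element $[c|c']\in\MM$ lifting $c\otimes c'$. The differential of the mapping fibre gives
\begin{equation}\label{rel}
[\partial F|c']=[F\star\tau],\qquad[c|\partial F']=-[\sigma\star F'].
\end{equation}
We abbreviate $(\sigma,0)$ to $\sigma$.

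The extension \eqref{ext} is geometric. By Lieberman's trick and the K\"unneth formula, the above $H^2$ is a direct summand of the cohomology of $\Es^{r_2}_{Z_2}\times\Es^{r_3}_{Z_3}$ relative to the fibres over $S_2$ and $S_3$ and to the part over the diagonal copy of $Z_1$. The projector comes from permutations and sign changes of the factors. The map $\star$ is induced by restriction to a partial diagonal, followed by K\"unneth projectors and the trivialisation of the relative $H^2$ by the zero section. In particular, for algebraic $Z_i$ the extension has an \'etale realisation.

\subsection{The diagonal class}
For $i=2,3$, put $(Y_i,S_i)=(Y,\emptyset)$ if $r_i>0$, and $(Y_i,S_i)=(Y\cup\{\infty\},\{\infty\})$ if $r_i=0$. Form \eqref{ext} with these pairs and $Z_1=Y$. Pull it back to $V_2\otimes V_3$ and push it out to $V_1(-j)$. Call the result $E$. The following is a variant of \cite[Theorem A]{HKM26}.

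\begin{lemma}\label{class}
The class of $E$ is $\pm\kappa$.
\end{lemma}
\begin{proof}
We work in the derived category of continuous Galois representations. As $H^0_c=0$, the inclusion $V_i\subset H^1_c$ gives a morphism $V_i[-1]\to R\Gamma_c(Y_{\bar\Q},\Hs_{r_i})$. The Gysin map is Poincar\'e dual to restriction to the diagonal. So $\kappa$ is the cup product of these three morphisms, followed by $\mathtt{Det}_{\mathbf r}$ and the trace. Dualising the first variable turns it into
\[
V_2[-1]\otimes V_3[-1]\to R\Gamma_c(\Hs_{r_2})\otimes R\Gamma_c(\Hs_{r_3})\xrightarrow{\ \star\ }R\Gamma(\Hs_{r_1})(-j)\to V_1(-j)[-1].
\]
The middle arrow factors through $R\Gamma(Y_2,S_2;\Hs_{r_2})\otimes R\Gamma(Y_3,S_3;\Hs_{r_3})$, which is concentrated in degree $2$. Finally, the extension class of a morphism $B[-2]\to B'[-1]$ is, up to sign, that of $H^2$ of its fibre.
\end{proof}

\section{Some $p$-adic Hodge theory}

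\subsection{Weil--Deligne actions on de Rham cohomology}
Let $K/\Q_p$ be finite. We write $\Phi$ for a geometric Frobenius and $N$ for monodromy. A Weil--Deligne representation $D$ whose Frobenius eigenvalues are Weil numbers is graded by weight, $D=\bigoplus D^{(i)}$. It is \emph{pure of weight $w$} if $N^i:D^{(w+i)}\to D^{(w-i)}$ is bijective for all $i\geq0$. Purity is preserved by duals and tensor products. If $D$ is pure of weight $w$, then $D/ND$ has weights $\geq w$.

We use the following known result.

\begin{teo}\label{HK}
Consider finite diagrams of smooth algebraic varieties and smooth quasi-compact dagger varieties over $K$. The de Rham cohomology of such a diagram, in particular relative de Rham cohomology, carries a Weil--Deligne action with these properties.
\begin{itemize}
\item[(a)] It is compatible with long exact sequences, products, finite extensions of $K$, and pull-backs, including restriction from an algebraic variety to a dagger variety.
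\item[(b)] For an algebraic diagram, $p$-adic \'etale cohomology is potentially semistable, its $\mathbb D_{\mathrm{dR}}$ is the filtered de Rham cohomology, and the action is Fontaine's action on $\mathbb D_{\mathrm{pst}}$.
\item[(c)] On the cohomology of the generic fibre of a smooth weak formal $\mathcal O_K$-scheme, $N=0$, inertia acts trivially, and $\Phi$ is the Frobenius of rigid cohomology. In particular, a lift of Frobenius acts as $\Phi$.
\end{itemize}
\end{teo}

The action is transported from Hyodo--Kato cohomology by the Hyodo--Kato isomorphism. For algebraic varieties this is Beilinson's theory \cite{Bei13}. For dagger varieties, the functorial complexes, their products and property (c) are due to Colmez--Nizio\l{} (\cite[\S5]{CN20} and \cite[Theorem 4.27]{CN25}); see also the monoidal construction in \cite[\S4]{BGV}. The natural comparison of the algebraic and analytic theories, compatible with $\varphi$, $N$, the Galois action and the Hyodo--Kato isomorphism, is the GAGA theorem of Shao's preprint \cite{Sha25}. For the agreement of the various period isomorphisms, see \cite{Niz20}.

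Thus \eqref{ext} is a sequence of Weil--Deligne representations, functorial in the data. We also use Saito's theorem \cite{Sai97}. For $\xi$ of weight $\nu$, the space $D(\xi)$ is pure of weight $\nu-1$. Its Frobenius-semisimplification is a sum of copies of the Langlands parameter of $\pi_\xi^\vee$, with $\Phi$ multiplied by $p^{(\nu-1)/2}$.

\begin{lemma}\label{good}
Suppose that the $Z_i$, and the elliptic curves needed for their coefficients, have good reduction. Suppose that each $S_i$ is empty or, for trivial coefficients, a point. If a lift $\phi$ of Frobenius acts on these data, then on $\MM$ inertia acts trivially, $N=0$, and $\Phi^{-1}\phi^*$ is unipotent.
\end{lemma}
\begin{proof}
By Theorem \ref{HK}(c), inertia and $\Psi=\Phi^{-1}\phi^*$ act trivially on the outer terms of \eqref{ext}. So $\Psi$ is unipotent, and inertia, which acts through a finite group, acts trivially. As $\phi^*$ commutes with $N$, conjugation by $\Psi$ multiplies $N$ by a nontrivial power of $p$. Conjugation by a unipotent operator is unipotent, so $N=0$.
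\end{proof}

\subsection{The Bloch--Kato logarithm}

\begin{lemma}\label{split}
Let $0\to B'\to B\to B''\to0$ be an extension of Weil--Deligne representations, with $B'$ pure of weight $w-1$ and $B''$ pure of weight $w$. It has a unique equivariant section $s$.

If it comes from a de Rham Galois representation, its class is the Bloch--Kato exponential of a unique element. Up to a universal sign this element is $s_{\Fil}-s$ modulo $\Fil^0$, where $s_{\Fil}$ is any filtered section.
\end{lemma}
\begin{proof}
Tensoring with the dual of $B''$ and pulling back, we may assume that $B''$ is trivial and $w=0$. The map $N:B^{(0)}\to B^{(-2)}=B'^{(-2)}$ is bijective on $B'^{(0)}$. Its kernel is therefore a line mapping isomorphically onto $B''$. This gives existence and uniqueness.

In the Galois case, uniqueness shows that $s(1)$ is fixed by $\varphi$ and by the Galois group, so it lies in $\mathbb D_{\mathrm{cris}}^{\varphi=1}$. The kernel of $N$ on $B'$ has weights $\leq-1$, so $\mathbb D_{\mathrm{cris}}^{\varphi=1}$ of the subrepresentation is zero and its exponential map is injective. The formula is now the definition of the exponential as a connecting map \cite[\S3]{BK90}.
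\end{proof}

This applies to $E$, because $D_2\otimes D_3$ is pure of weight $l+m-2$ and $D_1(-j)$ is pure of weight $l+m-3$. Let $s:D_2\otimes D_3\to\mathbb D_{\mathrm{dR}}(E)$ be the equivariant section. For any cusp forms $g,h$ of weights $l,m$, put
\[
\RR(g,h):=[\omega_g|\omega_h]-s(\omega_g\otimes\omega_h)\in D_1.
\]

\begin{prop}\label{reg}
The class $\kappa$ lies in $H^1_e$ at $p$. With a suitable choice of its sign,
\[
\Is(\eta,g,h)=\langle\eta,\RR(g,h)\rangle.
\]
Let $u:Y'\to Y$ be a map of modular curves covered by a quasi-isogeny of degree $n$. Then $\RR(u^*\omega_g,u^*\omega_h)=n^j\,u^*\RR(\omega_g,\omega_h)$.
\end{prop}
\begin{proof}
The element $[\omega_g|\omega_h]$ is the class of a holomorphic form of top degree $l+m-2$ on a compactified product of Kuga--Sato varieties. So it lies in $\Fil^{l+m-2}$. It is the only such lift of $\omega_g\otimes\omega_h$, since $\Fil^{l+m-2}(D_1(-j))=\Fil^{k+j}D_1=0$. The first two assertions follow from Lemmas \ref{class} and \ref{split}.

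The morphism displayed in the proof of Lemma \ref{class} commutes with $u^*$ up to the factor $n^j$ coming from \eqref{star}. The logarithm is functorial, which gives the last assertion.
\end{proof}

\section{The explicit reciprocity law}

\subsection{The ordinary locus}\label{ordloc}
The moduli problem defining $Y$ is smooth over $\Z_p$, and its special fibre is an Igusa curve. Let $A$ be the dagger tube of this fibre. It is the component of the ordinary locus of $X$ containing $\infty$, with the cuspidal residue discs removed. Removing these discs has the same effect on cohomology as allowing logarithmic poles at the cusps. We recall three facts; see \cite{Col96,Col97}.

\begin{itemize}
\item[(O1)] The space $H^1(A,\Hs_{\nu-2})=M_\nu^\dagger/d^{\nu-1}M^\dagger_{2-\nu}$ is finite dimensional. More precisely, a logarithmic $\Hs_{\nu-2}$-valued differential is uniquely an overconvergent form plus $\nabla$ of a section of $\Fil^1\Hs_{\nu-2}$. The first summand is its projection $\pr$ (compare \cite{Urb14}). Its $q$-expansion is the coefficient of $\omega_\can^{\nu-2}dq/q$.

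\item[(O2)] The quotient by the canonical subgroup is a lift $\phi$ of Frobenius on $A$ and on $\Es$. On $H^1(A,\Hs_{\nu-2})$ we have $\phi^*=p^{\nu-1}V_p$. Since $U_pV_p=1$, the operator $U_p$ is bijective there. So a differential all of whose coefficients on the Tate curve are $p$-depleted is exact.

\item[(O3)] On each supersingular end $e$ of $A$, the sheaf $\Hs_1$ has a horizontal basis, given by the crystalline cohomology of a supersingular curve. Hence some power $\phi^{*n}$ acts on $\bigoplus_eH^1(e,\Hs_{\nu-2})$ as $p^{n\nu/2}$. The classes in $H^1(A,\Hs_{\nu-2})$ with zero residue at all ends, cusps included, come from $H^1_c$ \cite{Cre98}. They have weights $\leq\nu-1$ \cite{Ked06}.
\end{itemize}

Also $H^0(A,\Hs_r)=0$ for $r>0$. Indeed, a horizontal section has expansion $c\,\eta_\can^r$, so it is fixed by $\phi^*$, while the fibres of $\Hs_r$ have weight $r$.

\begin{lemma}\label{prim}
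If $g$ is $p$-depleted, then $\omega_g=\nabla G$ on $A$, where $G$ is regular at the cusps and
\[
G=\sum_{i=0}^{r_2}(-1)^i\,i!\binom{r_2}{i}\,d^{-1-i}g\cdot\omega_\can^{r_2-i}\eta_\can^i.
\]
The $q$-expansion of $G\star\omega_h$ is $j!\,d^{-j-1}g\times h$.
\end{lemma}
\begin{proof}
By (O2), $g=d^{l-1}F$ with $F$ overconvergent, and we may replace $F$ by $F^{[p]}$. Solving $\nabla G=\omega_g$ on the Tate curve gives the displayed section. Now put $y=\omega_\can+T\eta_\can$ and $z=\omega_\can$ in \eqref{star}, and compare coefficients of $T^i$:
\[
\binom{r_2}{i}\omega_\can^{r_2-i}\eta_\can^i\star\omega_\can^{r_3}=(-1)^j\binom{r_2-j}{i-j}\omega_\can^{r_1-i+j}\eta_\can^{i-j}.
\]
Only $i=j$ contributes to the coefficient of $\omega_\can^{r_1}$.
\end{proof}

\subsection{The Euler factor}
Fix an $\breve f$-functional $\ell$. Raising $t$ replaces $A$ by a Galois covering whose group consists of diamond operators. Averaging over this group extends $\ell$ to all levels $Mp^{t'}$, with the same eigenvalues. We may thus raise $t$ freely.

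For arbitrary cusp forms $g,h$ of weights $l,m$, put
\[
\Lambda(g,h)=\ell(\RR(g,h)|_A),\qquad\Lambda'(g,h)=\ell([G\star\omega_h]),
\]
the latter being defined when $g$ is $p$-depleted. By Proposition \ref{reg} and Lemma \ref{prim}, we have $\Lambda(g,h)=\Is(\eta_\ell,g,h)$, and $\Lambda'(g^{[p]},h)$ is the right side of \eqref{law}.

\begin{lemma}\label{euler}
\begin{itemize}
\item[(i)] Let $g$ be $p$-depleted. Then $\Lambda$ and $\Lambda'$ are unchanged when $h$ is replaced by $h^{[p]}$. Both are multiplied by $\psi(-1)$ when $(g,h)$ is replaced by $(g\otimes\psi,h\otimes\psi^{-1})$, for $\psi$ a character of $p$-power modulus.
\item[(ii)] If $U_pg=\beta g$ and $U_ph=\gamma h$, then
\[
\Lambda(g^{[p]},h)=\big(1-\beta\gamma\,p^{-j-1}\alpha^{-1}\big)\Lambda(g,h).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $a\in p^{-n}\Z$, the translation $u_a:\tau\mapsto\tau+a$ defines a map between curves of the tower. It is covered by a quasi-isogeny of degree $1$. It fixes $\infty$, so it preserves $A$. Since $U_p^nu_a^*=U_p^n$, we have $\ell\circ u_a^*=\ell$. By Proposition \ref{reg}, $\Lambda$ is invariant under the simultaneous action of $u_a$ on $g$ and $h$, and so is $\Lambda'$.

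Suppose that the $q$-expansions of $g$ and $h$ are supported on the classes $n_1$ and $n_2$ modulo $p^n$. By the invariance just proved, $\Lambda$ and $\Lambda'$ vanish unless $n_1+n_2\equiv0$. Decomposing $g$ and $h$ into such pieces proves (i).

It also gives $\Lambda(g^{[p]},V_ph)=\Lambda(V_pg,h^{[p]})=0$. The map $\tau\mapsto p\tau$ is covered by an isogeny of degree $p$, and acts as $p^{\nu-1}V_p$ in weight $\nu$. Proposition \ref{reg} therefore gives
\[
\RR(V_pg,V_ph)|_A=p^{-j-1}V_p\,\RR(g,h)|_A.
\]
Now expand $\Lambda(g,h)$, using $g=g^{[p]}+\beta V_pg$, $h=h^{[p]}+\gamma V_ph$ and $\ell\circ V_p=\alpha^{-1}\ell$.
\end{proof}

\subsection{Restriction to the ordinary locus}

\begin{prop}\label{main}
Let $(f,g,h)$ satisfy Assumption \ref{ass}, with $g$ $p$-depleted. If $\Lambda(g,h)\neq\Lambda'(g,h)$, then $\pi_{\breve f}\cong\St\otimes\mu$ and $\pi_h\cong\pi_g^\vee\otimes\mu$ for an unramified character $\mu$.
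\end{prop}
\begin{proof}
Form \eqref{ext} over $\Q_p$ with $Z_1=A$. For $i=2,3$ take $(Z_i,S_i)=(A,\emptyset)$ if $r_i>0$. If $r_i=0$, add to $A$ the residue disc of $\infty$ and take $S_i=\{\infty\}$.

Let $\bar\MM$ be the quotient of this extension by the restrictions of the Eisenstein classes in $H^1(Y,\Hs_{r_1})$. The functional $\ell$ kills these classes. Restriction is an equivariant map $\mathbb D_{\mathrm{dR}}(E)\to\bar\MM$.

By Lemma \ref{prim} we have $\omega_g=\partial G$ on $(Z_2,S_2)$. So \eqref{rel} gives, in $\bar\MM$,
\[
\RR(g,h)|_A=[G\star\omega_h]-\delta,\qquad\delta:=s(\omega_g\otimes\omega_h)|_A.
\]
In particular $\delta$ lies in the image of $H^1(A,\Hs_{r_1})(-j)$, and our hypothesis says that $\ell(\delta)\neq0$. On this image, (O2) shows that $\ell$ is an eigenfunctional of $\Phi$ with eigenvalue
\[
\lambda_0=p^{j+k-1}/\alpha.
\]

By Lemma \ref{good}, $N$ is zero on $\bar\MM$ and inertia acts trivially. So the restriction of $s$ to $D(g)\otimes D(h)$, followed by the map to $\bar\MM$, factors through
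\[
Q=\big(D(g)\otimes D(h)\big)/N.
\]
It follows that the unramified character $\Phi\mapsto\lambda_0$ is a subquotient of $Q$. By purity, $Q$ has weights $\geq l+m-2=2j+k$.

Since $\alpha\neq0$, there are two possibilities for $\pi_{\breve f}$. If it is a principal series, then $|\alpha|=p^{(k-1)/2}$. So $\lambda_0$ has weight $2j+k-1$, which is impossible. Hence $\pi_{\breve f}\cong\St\otimes\mu$ with $\mu$ unramified and $\alpha=p^{k/2-1}\mu(p)$. Then
\[
\lambda_0=p^{(l+m-2)/2}\mu(p)^{-1}.
\]
Let $\sigma_g,\sigma_h$ be the parameters of $\pi_g,\pi_h$. By Saito's theorem, $\mu^{-1}$ is a constituent of the weight zero part of $(\sigma_g^\vee\otimes\sigma_h^\vee)/N$. There are three cases.

If exactly one of $\pi_g,\pi_h$ is a Steinberg twist, this cokernel has weight $1$, a contradiction.

If $\pi_g=\St\otimes\mu_g$ and $\pi_h=\St\otimes\mu_h$, the weight zero part is $(\mu_g\mu_h)^{-1}$. So $\mu_g\mu_h=\mu$, as required.

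If neither is a Steinberg twist, $\sigma_h$ and $\sigma_g^\vee\otimes\mu$ are semisimple of dimension two and have a common constituent. Their determinants agree by Assumption \ref{ass}(i). So they are isomorphic.
\end{proof}

\subsection{End of the proof}
One non-exceptional case remains.

\begin{prop}\label{ps}
Suppose that $\pi_{\breve f}\cong\St\otimes\mu$ and that $\pi_h\cong\pi_g^\vee\otimes\mu$ is a principal series. Then $\Lambda(g^{[p]},h)=\Lambda'(g^{[p]},h)=0$.
\end{prop}
\begin{proof}
There are inducing characters $\chi$ of $\pi_g$ and $\chi'$ of $\pi_h$ with $\chi\chi'=\mu$. By Lemma \ref{euler}(i) we may twist so that both are unramified. Then $g^{[p]}$ and $h^{[p]}$ are the depletions of $U_p$-eigenforms with eigenvalues $\beta=p^{(l-1)/2}\chi(p)$ and $\gamma=p^{(m-1)/2}\chi'(p)$. We replace $g,h$ by these forms. As $\beta\gamma=p^{j+1}\alpha$, Lemma \ref{euler}(ii) gives $\Lambda(g^{[p]},h)=0$.

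On $A$, the class of $\omega_g$ is an eigenvector of $\phi^*$ with eigenvalue $p^{l-1}/\beta$, of weight $l-1$. By (O3), $\omega_g$ is exact on every supersingular end $e$. The same holds for $\omega_h$. For $g'$ in the span of $g,V_pg$ and $h'$ in the span of $h,V_ph$, define
\[
I(g',h')=\big([G'_e\star\omega_{h'}]\big)_e\in\bigoplus_eH^1(e,\Hs_{r_1}),
\]
where $G'_e$ is a primitive of $\omega_{g'}$ on $e$. The choice of $G'_e$ does not matter, because $\omega_{h'}$ is exact on $e$.

By (O2) we have $I(g^{[p]},V_ph)=0$. After an integration by parts, (O2) also gives $I(V_pg,h^{[p]})=0$. Pulling back by $\phi$ gives $I(V_pg,V_ph)=p^{-j-1}V_pI(g,h)$, where $V_p=p^{1-k}\phi^*$. Therefore
\[
I(g^{[p]},h)=I(g^{[p]},h^{[p]})=(1-\alpha V_p)\,I(g,h).
\]
By (O3), $V_p$ is semisimple on the target. So this element has no component in the eigenspace $V_p=\alpha^{-1}$.

Let $G$ be the primitive of $\omega_{g^{[p]}}$ from Lemma \ref{prim}. Let $x$ be the component of $[G\star\omega_h]\in H^1(A,\Hs_{r_1})$ in the generalised eigenspace $V_p=\alpha^{-1}$. We have just shown that $x$ has no residue at the supersingular ends. It has none at the cusps, since $h$ is cuspidal. But $x$ has weight $k$, so $x=0$ by (O3). Hence $\Lambda'(g^{[p]},h)=\ell(x)=0$.
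\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For a non-exceptional triple, Propositions \ref{main} and \ref{ps} give $\Lambda(g^{[p]},h)=\Lambda'(g^{[p]},h)$. By Lemma \ref{euler}(ii) and Lemma \ref{prim}, this is \eqref{law}.
\end{proof}

\section{The exceptional case}

We prove Theorem \ref{B}. The coefficients are trivial and $j=0$, so by Proposition \ref{reg} we may work on $X_0(p)$. Write $a_\xi=a_p(\xi)=\pm1$. The Atkin--Lehner involution $w$ acts on $D(\xi)$ by $-a_\xi$. By Proposition \ref{reg} it acts on $\RR(g,h)$ by $a_ga_h=a_f$. So $\RR(g,h)$ has no component in $D(f)$, which proves the first assertion.

\subsection{The analytic side}
The curve $X_0(p)$ is covered by two wide opens $W_\infty,W_0$ of genus zero. They meet in annuli $e_x$ indexed by the supersingular points. As $p\equiv1\pmod{12}$, each $e_x$ is of the form $0<\ord_p z<1$. We orient it by a parameter $z$ whose valuation tends to $0$ towards $W_\infty$.

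Write $\bar x$ for the Frobenius conjugate of $x$. The involution $w$ maps $e_x$ to $e_{\bar x}$ and reverses orientations. Hence
\begin{equation}\label{conj}
c_\xi(\bar x)=a_\xi c_\xi(x).
\end{equation}

Take the branch $\log p=0$. Let $G_\infty,G_0$ be the Coleman primitives of $\omega_g$ on $W_\infty,W_0$ which vanish at the respective cusps. Define $H_\infty,H_0$ in the same way.

The abelian integral of $\omega_g$ vanishes at both cusps by the Manin--Drinfeld theorem. By Tate uniformisation, it is the Coleman primitive on both wide opens for the branch $\log-\LL_g\ord_p$. On $e_x$ it therefore equals both $G_\infty-\LL_gc_g(x)\ord_pz$ and $G_0-\LL_gc_g(x)(\ord_pz-1)$. Thus
\begin{equation}\label{jump}
G_0-G_\infty=-\LL_g\,c_g(x)\quad\text{on }e_x.
\end{equation}

Let $\ind_x$ be the double index on $e_x$ \cite[\S4]{Bes00}. It is the unique antisymmetric bilinear form on primitives of analytic differentials such that $\ind_x(F,F')=\res_x(F\,\nabla F')$ when $F$ is analytic. Pull-back by a map of oriented annuli multiplies it by the degree.

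Put $I(x)=\ind_x(G_\infty,H_\infty)$. We have $w^*G_\infty=-a_gG_0$, and likewise for $H$. With \eqref{jump} this gives
\[
I(\bar x)=-a_ga_h\ind_x(G_0,H_0)=-a_ga_h\big(I(x)+(\LL_h-\LL_g)c_g(x)c_h(x)\big).
\]
Multiply by $c_f(x)$ and sum over $x$. By \eqref{conj} and $a_fa_ga_h=1$, we obtain
\begin{equation}\label{sum}
2\sum_xc_f(x)I(x)=(\LL_g-\LL_h)\sum_xc_f(x)c_g(x)c_h(x).
\end{equation}

The primitive of $\omega_{g^{[p]}}$ in Lemma \ref{prim} is $G^{[p]}=G_\infty-a_gp^{-1}\phi^*G_\infty$. Define $H^{[p]}$ similarly. The forms $G^{[p]}\phi^*\omega_h$ and $H^{[p]}\phi^*\omega_g$ are exact by (O2). The map $\phi$ sends the end at $x$ to the end at $\bar x$ with degree $p$. Expanding $I(x)$ therefore gives
\[
\res_x(G^{[p]}\omega_h)=I(x)-a_ga_h\,p^{-1}I(\bar x),
\]
and so, by \eqref{conj},
\begin{equation}\label{ressum}
\sum_xc_f(x)\res_x(G^{[p]}\omega_h)=(1-p^{-1})\sum_xc_f(x)I(x).
\end{equation}

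Taking residues identifies both $H^1(W_\infty)$ and $S_2(\Gamma_0(p))$, Hecke equivariantly, with the functions of sum zero on the supersingular points. The Brandt matrices are symmetric, so the vectors $c_\xi$ of distinct newforms are orthogonal. The left side of \eqref{ressum} is thus $a_1(e_f(d^{-1}g^{[p]}\times h))\sum_xc_f(x)^2$. The last sum is nonzero because $c_f$ is a multiple of a rational vector. Together with \eqref{sum}, this proves the formula of Theorem \ref{B}.

\subsection{Level $37$}
There are three supersingular points in characteristic $37$. One is rational and the other two are conjugate. We have $a_{37}(37a)=-1$ and $a_{37}(37b)=1$. By \eqref{conj}, $c_{37a}$ is proportional to $(0,1,-1)$ and $c_{37b}$ to $(2,-1,-1)$. Hence $\sum_xc_{37a}(x)^2c_{37b}(x)\neq0$.

Suppose that the two $\LL$-invariants were equal. Then the Tate parameters would have a common positive power, so the curves would be isogenous over $\bar\Q_{37}$, hence over $\bar\Q$. Having no complex multiplication, they would be quadratic twists of each other up to isogeny. This is impossible: both have good reduction at $2$, with $a_2=-2$ and $a_2=0$ respectively. Theorem \ref{B} follows. \qed

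\medskip
By Lemma \ref{euler}(ii), the $p$-depleted pair $(g^{[p]},h^{[p]})$ also violates \eqref{law}.

\section{The supercuspidal case}

\subsection{The terms of the formula}\label{defs}
Over a large finite extension $K/\Q_p$, choose a semistable model of $X$ by blowing up supersingular points of the Katz--Mazur model. Its components $v$ give wide opens $W_v$ with underlying dagger affinoids $A_v$, glued along supersingular annuli. Either $A_v$ is a component of the ordinary locus, or $W_v$ is contained in the supersingular locus. We write $v=\infty$ for the component containing $A$.

Let $v$ be supersingular. Then $\Hs_r|_{W_v}=L_r\otimes\mathcal O$, where $L_r$ is the space of horizontal sections. Evaluation at a point shows that $L_r$ has weight $r$ and $N=0$. Choose $b_v\in A_v(K)$ and a lift $\phi$ of Frobenius on $A_v$ fixing $b_v$. The space $H^1(A_v)$ has weights $1$ and $2$, and its weight one part consists of the classes with no residues.

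Let $P$ be the characteristic polynomial of $\phi^*\otimes\phi^*$ on $H^1(A_v)^{\otimes2}$. Its roots have weight at least $2$. For scalar differentials $\sigma,\tau$ on $A_v$, write
\[
P(\phi^*\otimes\phi^*)(\sigma\otimes\tau)=\sum_i\nabla F_i\otimes\tau_i+\sum_i\sigma_i\otimes\nabla F'_i,\qquad F_i(b_v)=F_i'(b_v)=0,
\]
and put
\[
\{\sigma|\tau\}_v:=P(\phi^*)^{-1}\Big[\sum_iF_i\tau_i-\sum_i\sigma_iF_i'\Big]^{(1)}\in H^1(A_v)^{(1)}.
\]
Let $\MM_v^0$ be the extension \eqref{ext} with trivial coefficients, $Z_i=A_v$ and $S_i=\{b_v\}$. By \eqref{rel} and Lemma \ref{good}, $\{\sigma|\tau\}_v$ is the weight one component of $[\sigma|\tau]\in\MM_v^0$. Extending linearly along $\star:L_{r_2}\otimes L_{r_3}\to L_{r_1}$ defines $\{\omega_g|\omega_h\}_v\in H^1(A_v,\Hs_{r_1})$.

For classes $\eta,x\in H^1(W_v,\Hs_{r_1})$ with no residues, put
\[
\langle\eta,x\rangle_v=\sum_e\res_e(F_e,x),
\]
where $e$ runs over the ends of $W_v$ and $F_e$ is a primitive of $\eta$ on $e$. By the residue theorem this depends only on the two classes. A general $x$ is first replaced by its component of weight $k-1$.

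It remains to define $G$ and $H$. Let $S\subset Y(\bar\Q_p)$ be a finite set of points of good reduction. The kernel of
\[
H^1(Y_2,S_2\cup S;\Hs_{r_2})\to H^1(Y_2,S_2;\Hs_{r_2})
\]
is $\bigoplus_{x\in S}\Hs_{r_2,x}$, which is pure of weight $l-2$. By Lemma \ref{split} there is a unique equivariant section over $D_2$. It sends $\omega_g$ to a class $(\omega_g,G|_S)$. By uniqueness, the values $G(x)$ do not depend on $S$. If $l=2$ we have $G(\infty)=0$. We define $H$ from $h$ in the same way.

\subsection{Comparison with Coleman integration}
Recall from \cite{Col94} that a Coleman primitive on $W_v$ is a primitive with three properties. It is analytic on the residue discs. It has coefficients in $\mathcal O[\log z]$ on the annuli. It becomes overconvergent on $A_v$ after applying $P_v(\phi^*)$, where $P_v$ is the characteristic polynomial of Frobenius on $H^1(A_v,\Hs_r)$. Such a primitive is unique up to a horizontal section over $W_v$. For trivial coefficients, the next lemma is close to the result of \cite{BZ23}.

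\begin{lemma}\label{coleman}
For a suitable branch of the logarithm, $G$ is a Coleman primitive of $\omega_g$ on $W_\infty$ and on every supersingular $W_v$. Any branch is suitable unless $\pi_g$ is a Steinberg twist. In that case the branch is the one given by the $\LL$-invariant of $g$.
\end{lemma}
\begin{proof}
For $\lambda\in\bar\Q_p$, the operator $e^{\lambda N}\Phi e^{-\lambda N}$ defines another functorial weight grading, which we use in this proof. Choose $\lambda$ so that $\omega_g$ has no component of weight $l-2$. Every $\lambda$ works if $N=0$ on $D(g)$. Otherwise exactly one works, because the Hodge line differs from $\ker N$ by weak admissibility. By Kummer theory and Theorem \ref{HK}(b), $\lambda$ determines a branch of the logarithm for which $(dz/z,\log|_S)\in H^1(\mathbb G_m,S)$ has weight $2$ for all $S$.

Let $Z$ be a connected affinoid over which the fibres of $\Hs_r$ have weight $r$. Consider pairs $(\sigma,F)$, with $\sigma$ an $\Hs_r$-valued differential and $F$ a set-theoretic section of $\Hs_r$. Call such a pair \emph{admissible} if, for every finite $S\subset Z$, the class $(\sigma,F|_S)\in H^1(Z,S;\Hs_r)$ has no component of weight $r$.

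By Theorem \ref{HK}(a), admissible pairs form a vector space which is stable under pull-backs and under tensoring with horizontal sections. They include $(\omega_g,G)$, the pair $(dz/z,\log z)$ on an annulus, and $(\nabla F,F)$ for analytic $F$.

If $(0,F)$ is admissible, then $(0,F|_S)$ has weight $r$, so it is zero. Thus $F|_S$ is the restriction of a horizontal section for every $S$. A horizontal section is determined by one value, so $F$ itself is horizontal. In other words, two admissible pairs with the same $\sigma$ differ by a horizontal section.

Applying this on closed discs and closed annuli gives the first two properties of a Coleman primitive. For the third, apply it to $P_v(\phi^*)(\omega_g,G)$ on a strict neighbourhood of $A_v$ where $P_v(\phi^*)\omega_g$ is exact. For $v=\infty$ we use the lift of $\phi$ to $\Es$ from (O2). For supersingular $v$ we use the coordinates of $(\omega_g,G)$ in a horizontal basis, which are admissible for trivial coefficients.
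\end{proof}

The lemma determines the values $G(b_v)$. On $W_\infty$ the primitive is unique, since $H^0(A,\Hs_r)=0$ for $r>0$ and $G(\infty)=0$ for $r=0$. Every connected component of the supersingular locus meets $W_\infty$, because the Igusa component passes through all supersingular points of the Katz--Mazur model. So $G$ is obtained by continuing this primitive across the annuli.

\subsection{Proof of Theorem \ref{C}}
\emph{Step 1: restriction to one component.} Fix a supersingular $v$ and put $b=b_v$. Form \eqref{ext} with the pairs $(Y_i,S_i\cup\{b\})$ and $Z_1=Y$. Pull it back along the equivariant sections over $D_2$ and $D_3$, and push it out to $D_1(-j)$. Forgetting $b$ identifies the result equivariantly with $\mathbb D_{\mathrm{dR}}(E)$. Under this identification $[(\omega_g,G(b))|(\omega_h,H(b))]$ corresponds to $[\omega_g|\omega_h]$.

Now restrict to the extension $\MM_v$ formed with $Z_i=A_v$ and $S_i=\{b\}$, modulo the Eisenstein classes. View $G(b)$ and $H(b)$ as horizontal sections on $A_v$, so that $(0,G(b))=\partial G(b)$. By \eqref{rel},
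\[
\RR(g,h)|_{A_v}=[\omega_g|\omega_h]+[G(b)\star\omega_h-\omega_g\star H(b)]-s(\omega_g\otimes\omega_h)|_{A_v}.
\]
Cup product identifies $\MM_v$ with the push-out of $\MM^0_v\otimes L_{r_2}\otimes L_{r_3}$ along $\star$. So $N=0$ on $\MM_v$, by Lemma \ref{good}. The last term therefore lies in the image of $(D_2\otimes D_3)/N$ and has weights $\geq l+m-2$. The Eisenstein classes have weight $2k-2+2j\geq l+m-2$. Taking components of weight $l+m-3$ and removing the twist by $-j$, we get
\begin{equation}\label{local}
\RR(g,h)^{(k-1)}|_{A_v}=\{\omega_g|\omega_h\}_v+[G(b)\star\omega_h-\omega_g\star H(b)]^{(k-1)}.
\end{equation}

\emph{Step 2: $\eta$ is exact on the ordinary components.} Such a component contains a cusp $\gamma\infty$, with $\gamma\in\mathrm{SL}_2(\Z)$. After removing the cuspidal discs, it is the image of the affinoid $A$ of level $(Mp^t)^2$ under the finite map $\tau\mapsto\gamma(Mp^t\tau)$. The pull-back of $\eta$ lies in the isotypic parts of twists of $f$. These are supercuspidal at $p$, so $U_p$ is nilpotent on them. By (O2) the pull-back is exact on $A$. Taking the trace proves the claim.

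\emph{Step 3: summation.} Since $\pi_f$ is supercuspidal, $\eta$ has weight $k-1$. Put $x=\RR(g,h)^{(k-1)}$. Proposition \ref{reg} gives $\Is(\eta,g,h)=\langle\eta,x\rangle$. Neither class has a residue on a supersingular annulus $e$, because $H^1(e,\Hs_{r_1})$ has weight $k$.

Represent $\eta$ and $x$ by algebraic differentials on $Y$. The pairing $\langle\eta,x\rangle$ is the sum over the cusps of $\res(F,x)$, where $F$ is a local primitive of $\eta$ \cite[\S2.2]{BDP13}. Add the residues on all the annuli, each taken with both orientations; these cancel in pairs. Regrouping by wide opens gives
\[
\langle\eta,x\rangle=\sum_v\langle\eta,x\rangle_v,
\]
where for ordinary $v$ the cusps are counted among the ends. The ordinary terms vanish by Step 2 and the residue theorem. The supersingular terms are given by \eqref{local}. \qed

\end{document}
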